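\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}

\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb Z}
\newcommand{\bq}{\mathbb Q}
\newcommand{\fb}{\overline{F}}
\newcommand{\sS}{\mathscr S}
\newcommand{\sT}{\mathscr T}
\newcommand{\sH}{\mathscr H}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\cok}{Coker}

\newtheorem*{thmA}{Theorem 4.3}
\newtheorem*{thmB}{Theorem 5.3}
\newtheorem*{corB}{Corollary 5.4}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
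\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}

\begin{document}

\title[Duality for N\'eron class groups]{On the duality theorem for N\'eron class groups and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a global field $F$ and let $S$ be a finite set of primes which includes the archimedean ones. Gonz\'alez-Avil\'es proved a duality theorem for the N\'eron $S$-class group of $A$ when the Tate-Shafarevich group is finite, and asked whether finiteness is needed. For $A$ semistable and $\ell\neq\operatorname{char}F$, we give a necessary and sufficient condition for the $\ell$-primary part of this duality to hold over all finite separable extensions of $F$. If no factor of $A$ has potentially good reduction outside $S$, the duality holds over all these extensions exactly when the primary components of the corresponding Tate-Shafarevich groups are finite. We also show, for fixed $F$ and $S$, that the duality for all abelian varieties over $F$ is equivalent to the finiteness of all primary components of their Tate-Shafarevich groups. Over a function field it is therefore equivalent to the Birch and Swinnerton-Dyer conjecture.
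\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a global field of characteristic $p\geq 0$ and let $S$ be a finite set of primes of $F$ which includes the archimedean ones. Let $A$ be an abelian variety over $F$ of dimension $g\geq1$, with dual $B$. For $v\notin S$, let $k(v)$ be the residue field and let $\Phi_v(A)$ be the group of components of the N\'eron model of $A$ at $v$. The {\it N\'eron $S$-class group} of $A$ is
$$
C_{A,F,S}=\cok\Big[A(F)\to\bigoplus_{v\notin S}\Phi_v(A)(k(v))\Big].
$$
Let $C^1_{B,F,S}$ be the group of those families $(\xi_v)_{v\notin S}$ of unramified classes $\xi_v\in H^1(F_v,B)$ which come from an element of $H^1(F,B)$ that is trivial at the primes of $S$. Grothendieck's pairings give a pairing of finite groups
\begin{equation}\label{pair}
C_{A,F,S}\times C^1_{B,F,S}\to\bq/\bz .
\end{equation}

Gonz\'alez-Avil\'es proved that \eqref{pair} is perfect if the Tate-Shafarevich group $\Sha^1(A)$ is finite, and asked whether this hypothesis is necessary (\cite{GA1}, Theorem 4.9 and Remark 4.10(b)). The strongest result known to us is his later theorem (\cite{GA2}, Theorem 0.1), which holds for every $A$. It says that the right kernel of \eqref{pair} is zero and that the left kernel, which we denote by $\Delta_{A,F,S}$, is the image of a canonical map from the Tate module of $\Sha^1(A)$ to $C_{A,F,S}$. Thus \eqref{pair} is perfect if the primary components $\Sha^1(A)(\ell)$ are finite. This leaves open whether the vanishing of the finite group $\Delta_{A,F,S}$ can be proved without such finiteness. Our first result answers that question.

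\begin{thmA}
Let $\ell$ be any prime, possibly equal to $p$, and let $m$ be a power of $\ell$. There exists an abelian variety $A'$ over $F$ such that $\Delta_{A',F,S}$ maps onto $T_\ell\Sha^1(A)/m$. Consequently, for fixed $F$, $S$ and $\ell$, the $\ell$-primary part of \eqref{pair} is perfect for all abelian varieties $A$ over $F$ if, and only if, $\Sha^1(A)(\ell)$ is finite for all abelian varieties $A$ over $F$.
\end{thmA}

For a given $A$ the answer has to be different, because \eqref{pair} is trivially perfect when $A$ has good reduction outside $S$. Consider the following condition.
\begin{enumerate}
\item[$(\mathrm H_\ell)$] There exists an endomorphism $\alpha$ of $A$ which acts bijectively on $T_\ell\Sha^1(A)$ and whose image $\alpha(A)$ has potentially good reduction outside $S$.
\end{enumerate}
If $\Sha^1(A)(\ell)$ is finite, it holds with $\alpha=0$. Our main theorem shows that this is the optimal hypothesis among those that persist under extension of the base field. Throughout the paper, an {\it extension} of a global or local field means a finite separable field extension.

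\begin{thmB}
Let $\ell\neq p$ be a prime and consider the following assertions.
\begin{enumerate}
\item[(a)] For every extension $L/F$, the $\ell$-primary part of \eqref{pair} for $A_L$ is perfect.
\item[(b)] For every extension $L/F$, $A_L$ satisfies $(\mathrm H_\ell)$.
\end{enumerate}
Then {\rm(a)} implies {\rm(b)}. If $A$ is semistable outside $S$, or if $\ell>2g+1$, then {\rm(a)} and {\rm(b)} are equivalent.
\end{thmB}

It yields the following converse of the duality theorem, in which no semistability is assumed.

\begin{corB}
Assume that no nonzero abelian subvariety of $A$ has potentially good reduction outside $S$. Then \eqref{pair} is perfect over every extension $L/F$ if, and only if, $\Sha^1(A_L)(\ell)$ is finite for every such $L$ and every prime $\ell$. If $p>0$, this is equivalent to the Birch and Swinnerton-Dyer conjecture for all the $A_L$. If $\Sha^1(A)(\ell)$ is infinite for some $\ell\neq p$, then the groups $\Delta_{A,L,S}(\ell)$ have unbounded exponent.
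\end{corB}

The corollary applies, for instance, to every elliptic curve whose $j$-invariant is not an $S$-integer.

To prove the main theorem we make a class $x\in T_\ell\Sha^1(A)$ divisible in an extension of controlled degree which is highly ramified at auxiliary primes. The degree forces the image of corestriction to contain a specific multiple of $x$, while the ramification forces this image to be small. Comparing the two facts produces $\alpha$. The use of ramified extensions to split local torsors goes back to Lang and Tate \cite{LT}; see \cite{Cr} for a global application. The Kummer theory is in the style of Bashmakov and Ribet \cite{Ri} and uses a vanishing argument of Serre \cite{Se}. In Section 4 we borrow from the theory of visibility the device of killing torsors in a Weil restriction \cite{AS}.

\begin{remark}
We neither prove nor disprove that \eqref{pair} is always perfect. By Theorem 4.3, doing either would decide the Tate-Shafarevich conjecture for primary components.
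\end{remark}

\section{Preliminaries}

We write $\fb$ for a separable closure of $F$ and $G_F=\Gal(\fb/F)$. If $L/F$ is an extension, the set of primes of $L$ above $S$ is again called $S$. For an abelian group $M$, the symbols $M_n$, $M/n$ and $M(\ell)$ denote the kernel and cokernel of $n$ and the $\ell$-primary torsion, and $T_\ell M=\varprojlim M_{\ell^i}$. Group schemes are given their flat cohomology, and $\End(A)$ is the ring of endomorphisms defined over $F$.

Suppose for a moment that $A$ is defined over a non-archimedean local field $E$, and let $\Phi(A,E)$ be the group of rational points of its group of components. The reduction map $A(E)\to\Phi(A,E)$ is onto, by Lang's theorem and Hensel's lemma. Its kernel $A^\circ(E)$ is functorial in $A$. Tate's pairing identifies the profinite group $A(E)$ with the dual of $H^1(E,B)$ (\cite{Mi}, I.3.4 and III.7.8) and makes the trace adjoint to restriction. Under this pairing $A^\circ(E)$ is the exact annihilator of the unramified classes (\cite{McC}; see also \cite{GA2}, \S2).

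\begin{lemma}\label{local}
Let $E'$ denote an extension of $E$ and let $\Tr=\Tr_{E'/E}$.
\begin{enumerate}
\item[(a)] $\Tr A^\circ(E')\subset A^\circ(E)$. If $E'/E$ is unramified, then $A^\circ(E)\subset\Tr A(E')$.
\item[(b)] The groups $\Tr A(E')$ are open, and every open subgroup of $A(E)$ contains one of them.
\item[(c)] If $A$ has good reduction, and $N$ is prime to the residue characteristic and divides the ramification index of $E'/E$, then $\Tr A(E')\subset NA(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The trace from the Weil restriction of $A_{E'}$ to $A$ is a smooth morphism, so $\Tr A(E')$ is open. It is therefore the annihilator of the kernel of $H^1(E,B)\to H^1(E',B)$. This restriction map preserves unramified classes, its kernel consists of unramified classes if $E'/E$ is unramified, and its kernel contains any given finite subgroup if $E'$ is large. This proves (a) and (b). In (c), the reduction of $\Tr a$ is the ramification index times the trace of the reduction of $a$. The reduction map is onto and its kernel is $N$-divisible, whence the assertion.
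\end{proof}

We return to $A$ over $F$. For $v\notin S$, fix an extension $E_v/F_v$ over which $A$ is semistable with split toric part, and let $M_v$ be the cocharacter lattice of that torus. It is an $\End(A)$-module, and it is zero exactly when $A$ has potentially good reduction at $v$. By \cite{SGA7}, IX.10.3.5 and IX.11.5, there is a sublattice $M'_v\subset M_v$ such that $\Phi(A,E)\simeq M_v/rM'_v$, compatibly with endomorphisms, for every extension $E/E_v$ of ramification index $r$. In particular
\begin{equation}\label{comp}
\Phi(A,E)/N\simeq M_v/N\qquad\text{if }N\mid r .
\end{equation}
Let $\fa\subset\End(A)$ be the annihilator of $\bigoplus_{v\notin S}M_v$, a two-sided ideal. The functor $A\mapsto M_v\otimes\bq$ is additive on the semisimple category of abelian varieties up to isogeny. Hence $\alpha\in\fa$ if, and only if, $\alpha(A)$ has potentially good reduction outside $S$.

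The next lemma is an approximation statement of a familiar kind; compare \cite{MB2}.

\begin{lemma}\label{point}
Let $X$ be a smooth, projective, geometrically connected $F$-variety of positive dimension and let $K/F$ be an extension. Let $v_1,\dots,v_s$ be non-archimedean primes, not necessarily distinct, and let $\Omega_i\subset X(F_{v_i})$ be nonempty open sets. Then there exist a smooth, geometrically connected, closed curve $Y\subset X$ and a closed point $P\in Y$ such that
\begin{enumerate}
\item[(i)] $P$ is a very ample divisor on $Y$,
\item[(ii)] $F(P)/F$ is separable and linearly disjoint from $K$, and
\item[(iii)] $P(F_{v_i})$ meets $\Omega_i$ for every $i$.
\end{enumerate}
If $X$ has a rational point $o$, then $\deg P$ can be taken prime to a given prime $\ell$.
\end{lemma}

\begin{proof}
Choose distinct points $x_i\in\Omega_i$. For each $v\in\{v_1,\dots,v_s\}$, Bertini's theorem \cite{KA} gives $\dim X-1$ forms over $F_v$, of a fixed large degree, which cut out a smooth curve through the $x_i$ with $v_i=v$ (and through $o$, if it is given). Approximate them by forms over $F$ (vanishing at $o$). These cut out a smooth, geometrically connected curve $Y$, and $Y(F_{v_i})$ meets $\Omega_i$ by the implicit function theorem. So we may assume that $x_i\in Y(F_{v_i})$.

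Let $D$ be a divisor of positive degree on $Y$, with $D=o$ if $o$ is given. Let $k$ be large and prime to $\ell$. By Riemann-Roch and Bertini, $kD$ is very ample and, for each $v$, $|kD|$ has an \'etale member over $F_v$ through the $x_i$ with $v_i=v$. Members over $F$ which are close to these satisfy (iii). The universal divisor is a projective bundle over $Y$, hence geometrically integral, and it is generically \'etale over $|kD|$. By Hilbert's irreducibility theorem with weak approximation (\cite{FJ}, Chapters 12 and 13, and \cite{Ge}, \S3), the members over $F$ which are \'etale and irreducible over $K$ are dense in $\prod_v|kD|(F_v)$. One of them is the required $P$.
\end{proof}

The following lemma and the idea of its proof are due to Serre \cite{Se}. We give the argument because we need all global fields and all primes.

\begin{lemma}\label{serre}
Let $\ell$ be any prime and let $F^\sharp/F$ be a Galois extension. Let $\mathscr G$ be the Galois group over $F$ of the field generated by $F^\sharp$ and $A(\fb)(\ell)$, and set $\Lambda=T_\ell(A(\fb))$. Then $H^1(\mathscr G,\Lambda)$ is finite and $H^2(\mathscr G,\Lambda)$ is finitely generated over $\bz_\ell$.
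\end{lemma}

\begin{proof}
Set $W=\Lambda\otimes\bq$. The map $\mathscr G\to\mathrm{GL}(\Lambda)$ has finite kernel, so $\mathscr G$ is a compact $\ell$-adic Lie group with Lie algebra $\mathfrak g\subset\End(W)$. By \cite{La}, Chapter V, the groups $H^i(\mathscr G,\Lambda)$ are finitely generated and $H^1(\mathscr G,W)=H^1(\mathfrak g,W)^{\mathscr G}$. Choose a prime $v$ of good reduction such that reduction is injective on $A(\fb)(\ell)$. If $\ell\ne p$, it suffices that $v\nmid\ell$. If $\ell=p$, it suffices that the $p$-rank does not drop at $v$. The eigenvalues on $W$ of a Frobenius element at $v$ are then Weil numbers of weight $1$. So are its eigenvalues on $H^1(\mathfrak g,W)$, which is a subquotient of $\Hom(\End(W),W)$. Therefore $H^1(\mathfrak g,W)^{\mathscr G}=0$.
\end{proof}

\begin{lemma}\label{const}
Let $\ell\neq p$ and let $F^\sharp/F$ be a Galois extension. There exists a power $c$ of $\ell$ such that the following hold for every power $n$ of $\ell$.
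\begin{enumerate}
\item[(i)] $c$ kills $H^1(\Gal(F^\sharp(A_n)/F),A_n)$.
\item[(ii)] For every $\phi\in\End_{G_F}(A_n)$ there exists $\alpha\in\End(A)$ with $c\phi=c\alpha$ on $A_n$.
\item[(iii)] If $\alpha\in\End(A)$ and $\alpha M_v\subset cnM_v$ for all $v\notin S$, then $\alpha\in\fa+n\End(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group in (i) embeds in $H^1(\mathscr G,A_n)$, whose order is at most $|H^1(\mathscr G,\Lambda)|\cdot|H^2(\mathscr G,\Lambda)_{\rm tors}|$.

The group in (ii) is the $n$-torsion of the cofinitely generated group $(\End(\Lambda)\otimes\bq_\ell/\bz_\ell)^{G_F}$. The Tate module of the latter is $\End_{G_F}(\Lambda)$, which equals $\End(A)\otimes\bz_\ell$ by the theorems of Faltings \cite{Fa} and of Zarhin and Mori (\cite{MB1}, Chapter XII). So this cofinitely generated group is the direct sum of $\End(A)\otimes\bq_\ell/\bz_\ell$ and a finite group. Any $c$ which kills the finite summand satisfies (ii).

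Finally, (iii) holds as soon as $c$ kills the $\ell$-primary torsion of the cokernel of the injection of lattices $\End(A)/\fa\to\bigoplus_{v\notin S}\End(M_v)$.
\end{proof}

\section{Class groups and Selmer groups}

Fix a prime $\ell$, possibly equal to $p$. Let $\Sel_n(A)\subset H^1(F,A_n)$ be the (finite) $n$-Selmer group, and set
$$
\sS(A)=\varprojlim\Sel_{\ell^i}(A),\qquad\sT(A)=T_\ell\Sha^1(A).
$$
There is an exact sequence of finitely generated $\bz_\ell$-modules
\begin{equation}\label{sel}
0\to A(F)\otimes\bz_\ell\to\sS(A)\to\sT(A)\to0 .
\end{equation}
The module $\sT(A)$ is free, and it vanishes exactly when $\Sha^1(A)(\ell)$ is finite. For an extension $L/F$, restriction followed by corestriction is multiplication by $[L:F]$, so we may regard $\sT(A)$ as a submodule of $\sT(A_L)$.

Let $n$ be a power of $\ell$. The kernel of $\sT(A)\to\Sha^1(A)_n$ is $n\sT(A)$. Write $z_n\in\Sel_n(A)$ for the image of $z\in\sS(A)$. Comparing \eqref{sel} modulo $n$ with the sequence $0\to A(F)/n\to\Sel_n(A)\to\Sha^1(A)_n\to0$, we find that
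\begin{equation}\label{modn}
z_n=0\iff z\in n\sS(A).
\end{equation}

The localization maps $\sS(A)\to\varprojlim A(F_v)/\ell^i$, followed by reduction, give a map
$$
\vartheta=(\vartheta_v)\colon\sS(A)\to\bigoplus_{v\notin S}\Phi(A,F_v)(\ell).
$$
Let $\sS^\circ(A)$ be its kernel. In this notation, Theorem 0.1 of \cite{GA2} reads as follows.

\begin{theorem}[Gonz\'alez-Avil\'es]\label{ga}
The right kernel of \eqref{pair} is zero, and its left kernel satisfies
$$
\Delta_{A,F,S}(\ell)=\vartheta(\sS(A))/\vartheta(A(F)\otimes\bz_\ell)\simeq\cok\big[\sS^\circ(A)\to\sT(A)\big].
$$
\end{theorem}

Indeed, by \cite{GAT} an element of $\bigoplus_{\text{all }v}H^1(F_v,B)(\ell)$ comes from $H^1(F,B)$ exactly when it is orthogonal to $\sS(A)$. One applies this to the families which are zero on $S$ and unramified elsewhere.

\begin{lemma}\label{inj}
The kernel of $\sS(A)\to\prod_{v\notin S}\varprojlim A(F_v)/\ell^i$ is finite.
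\end{lemma}

\begin{proof}
Let $z$ be in the kernel. The torsor $z_n$ is a finite $F$-scheme with an $F_v$-point for every $v\notin S$. Since $F_v$ is separable over $F$, it has an $\fb$-point. Hence $z_n$ lies in the subgroup $H^1(G_F,A(\fb)_n)$ of $H^1(F,A_n)$. Over the field generated by $A(\fb)_n$, it becomes a homomorphism which is trivial at almost all primes, and so vanishes by Chebotarev's theorem. Thus $z$ lies in $\varprojlim H^1(\mathscr G,A(\fb)_n)=H^1(\mathscr G,\Lambda)$, which is finite by Lemma \ref{serre} with $F^\sharp=F$.
\end{proof}

We now prove that $(\mathrm H_\ell)$ is sufficient. This holds over each field separately, and for $\ell=p$ as well.

\begin{proposition}\label{suff}
Assume that $A$ is semistable outside $S$ or that $\ell>2g+1$. If $A$ satisfies $(\mathrm H_\ell)$, then the $\ell$-primary part of \eqref{pair} is perfect.
\end{proposition}

\begin{proof}
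Let $\alpha$ be as in $(\mathrm H_\ell)$, set $A_1=\alpha(A)$ and let $v\notin S$. We claim that $\Phi(A_1,F_v)(\ell)=0$. In the semistable case $A_1$ has good reduction at $v$, and the claim is clear.

Suppose that $\ell>2g+1$. By \cite{ST}, \S2, the inertia group at $v$ acts on a Tate module of $A_1$ (at a prime invertible in $k(v)$) through a finite group $\Gamma$, with integral characteristic polynomials. These have degree at most $2g$, so $\ell\nmid|\Gamma|$. The quotient of $G_{F_v}$ by the kernel of the inertia action is an extension of $\widehat\bz$ by $\Gamma$. The fixed field $E$ of a splitting has degree $|\Gamma|$ over $F_v$, and $A_1$ has good reduction over $E$. By Lemma \ref{local}(a),
$$
|\Gamma|\,A_1(F_v)\subset\Tr A_1(E)=\Tr A_1^\circ(E)\subset A_1^\circ(F_v),
$$
which proves the claim.

Since $\alpha$ factors through $A_1$, it kills $C_{A,F,S}(\ell)$. It also acts surjectively on the quotient $\Delta_{A,F,S}(\ell)$ of $\sT(A)$. Hence $\Delta_{A,F,S}(\ell)=0$.
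\end{proof}

\section{Duality over a fixed field}

In the next two statements, $V$ is a finite set of primes outside $S$ and an open subgroup $U_v\subset A(F_v)$ is given for each $v\in V$. We first realize the groups $A(F_v)/U_v$ as quotients of groups of components.

\begin{lemma}\label{cover}
There exists an exact sequence of nonzero abelian varieties over $F$
$$
0\to A_2\to A_1\overset{\pi_1}{\longrightarrow}A\to0
$$
such that $\pi_1(A_1(F_v))=A(F_v)$ and $\pi_1(A_1^\circ(F_v))\subset U_v$ for every $v\in V$.
\end{lemma}

\begin{proof}
By Lemma \ref{local}(b), weak approximation and Krasner's lemma, there is a monic separable polynomial $\psi\in F[t]$ of positive degree such that
\begin{equation}\label{root}
\Tr_{F_v(\theta)/F_v}A(F_v(\theta))\subset U_v
\end{equation}
for every $v\in V$ and every root $\theta$ of $\psi$ in a separable closure $\fb_v$ of $F_v$. Let $R$ be the Weil restriction of $A$ from $F[t]/(\psi)$ to $F$, with its trace $\Tr\colon R\to A$. Then $\Tr R(F_v)$ is an open subgroup of $U_v$.

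By Lemma \ref{point} there are a curve $Y\subset A$ and a closed point $P\in Y$ such that $P(F_v)$ meets each of the finitely many cosets of $\Tr R(F_v)$ in $A(F_v)$, for every $v\in V$. Choose $f\colon Y\to\mathbb P^1$ with polar divisor $P$. It is \'etale above $\infty$.

Let $v\in V$. The congruence subgroups defined by the N\'eron model form a basis of neighborhoods of $0$ in $A(\fb_v)$ consisting of Galois-stable subgroups. Choose one, $\Gamma_v$, such that $\Gamma_v\cap A(F_v)\subset U_v$ and the poles of $f$ are pairwise incongruent modulo $\Gamma_v$. By the inverse function theorem at the poles, there is $r_v>0$ such that every $x\in Y(\fb_v)$ with $|f(x)|_v>r_v$ is congruent to a pole modulo $\Gamma_v$. By Krasner's lemma, if $\epsilon\in F^*$ is small enough at all $v\in V$, then for $t\in\fb_v$
\begin{equation}\label{kras}
|\psi(t)|_v\leq|\epsilon|_vr_v\ \Longrightarrow\ F_v(t)\text{ contains a root of }\psi .
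\end{equation}
The branch locus of $\psi\colon\mathbb P^1\to\mathbb P^1$ avoids $0$ and that of $f$ avoids $\infty$. So the branch loci of $\psi$ and $\epsilon f$ are disjoint for all but finitely many $\epsilon$. Fix $\epsilon$ with both properties and form the fiber product
$$
Y'=\{(x,t)\in Y\times\mathbb P^1\colon\psi(t)=\epsilon f(x)\}.
$$
At each point of $Y'$ one of the two projections is \'etale, so $Y'$ is smooth. It is finite and flat over $Y$, with the single point $(a,\infty)$ above each pole $a$, so it is geometrically connected.

Let $J$ be the Jacobian of $Y'$ and let $\rho\colon J\to A$ be induced by $(x,t)\mapsto x$. Set $A_1=J\times R$ and $\pi_1=\rho+\Tr$. Over $\fb$, the kernel $A_2$ of $\pi_1$ is isomorphic to $J\times A^{\deg\psi-1}$, so it is a nonzero abelian variety. The group $\rho(J(F_v))$ contains the differences of the points of $P(F_v)$. Hence $\pi_1(A_1(F_v))=A(F_v)$.

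It remains to show that $\rho(J^\circ(F_v))\subset U_v$. Let $E/F_v$ be unramified of degree $(\deg P)!\,[A(F_v):U_v]$. By Lemma \ref{local}(a), $J^\circ(F_v)\subset\Tr_{E/F_v}J(E)$. Since $Y'(E)\ne\emptyset$, each element of $J(E)$ is the class of a divisor on $Y'_E$. By Bertini's theorem we may take this divisor to be a difference of \'etale divisors. So it suffices to prove that $\Tr_{E'/F_v}x\in U_v$ for every extension $E'/E$ and every $(x,t)\in Y'(E')$.

If $|f(x)|_v\leq r_v$, this follows from \eqref{kras} and \eqref{root}. Otherwise $x=a+\gamma$, with $a$ a pole and $\gamma\in\Gamma_v$. The pole $a$ is determined by $x$, so it is rational over $E'$, and
$$
\Tr_{E'/F_v}x=[E':F_v(a)]\,\Tr_{F_v(a)/F_v}a+\Tr_{E'/F_v}\gamma .
$$
The first term lies in $U_v$ because $[A(F_v):U_v]$ divides $[E':F_v(a)]$. The second lies in $\Gamma_v\cap A(F_v)\subset U_v$.
\end{proof}

\begin{proposition}\label{lift}
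There exists a homomorphism $\pi\colon A'\to A$ of abelian varieties over $F$ such that $\pi({A'}^\circ(F_v))\subset U_v$ for every $v\in V$ and $\pi\colon\sT(A')\to\sT(A)$ is surjective.
\end{proposition}

\begin{proof}
Take the sequence of Lemma \ref{cover}. By Poincar\'e's reducibility theorem there are $\iota\colon A\to A_1$ and an integer $d\geq1$ with $\pi_1\iota=d$. Thus $\iota$ maps the Kummer sequence $0\to A_d\to A\to A\to0$ to that sequence, with the identity on the last term. Let $\xi\in\Sel_d(A)$ and $v\in V$. The localization of $\iota_*\xi\in H^1(F,A_2)$ at $v$ is the coboundary of a point of $A(F_v)=\pi_1(A_1(F_v))$, and so it is zero. Apply Lemma \ref{point} to the product of the finitely many torsors $\iota_*\xi$. We obtain an extension $F_1/F$ which splits all of them and admits an $F$-embedding into $F_v$ for each $v\in V$.

Let $R_2$ be the Weil restriction of $(A_2)_{F_1}$ to $F$. Define
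$$
A'=(A_1\times R_2)/A_2,
$$
where $A_2$ is embedded antidiagonally, and let $\pi$ be induced by $(\pi_1,0)$. For $v\in V$, an embedding $F_1\to F_v$ gives a retraction $R_2\to A_2$ over $F_v$. So over $F_v$ the map $\pi$ factors as a homomorphism $A'\to A_1$ followed by $\pi_1$. Therefore $\pi({A'}^\circ(F_v))\subset U_v$.

Let $\iota'$ be the composite $A\to A_1\to A'$. The map $A_2\to A'$ factors through $R_2$, and the classes $\iota_*\xi$ vanish in $H^1(F,R_2)=H^1(F_1,A_2)$. Hence $\iota'$ kills $\Sha^1(A)_d$. It follows that for every $x\in\sT(A)$ there is $y\in\sT(A')$ with $\iota'x=dy$. Then $d\pi y=dx$, and $\pi y=x$ because $\sT(A)$ is free.
\end{proof}

\begin{theorem}
Let $\ell$ be any prime, possibly equal to $p$, and let $m$ be a power of $\ell$. There exists an abelian variety $A'$ over $F$ such that $\Delta_{A',F,S}$ maps onto $T_\ell\Sha^1(A)/m$. Consequently, for fixed $F$, $S$ and $\ell$, the $\ell$-primary part of \eqref{pair} is perfect for all abelian varieties $A$ over $F$ if, and only if, $\Sha^1(A)(\ell)$ is finite for all abelian varieties $A$ over $F$.
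\end{theorem}

\begin{proof}
The inverse image of $m\sT(A)$ in the compact group $\sS(A)$ is open, and it contains the finite kernel of Lemma \ref{inj}. By compactness, we can choose a finite set $V$ of primes outside $S$ and open subgroups $U_v$ of $\ell$-power index such that the kernel of
$$
\lambda\colon\sS(A)\to Q=\prod_{v\in V}A(F_v)/U_v
$$
maps into $m\sT(A)$. Then $\lambda(\sS(A))/\lambda(A(F))$ maps onto $\sT(A)/m$.

Take $\pi\colon A'\to A$ as in Proposition \ref{lift}. It induces maps $\Phi(A',F_v)\to A(F_v)/U_v$ for $v\in V$, and hence a map $C_{A',F,S}\to Q/\lambda(A(F))$. Since $\pi\sS(A')+A(F)\otimes\bz_\ell=\sS(A)$, Theorem \ref{ga} shows that the image of $\Delta_{A',F,S}(\ell)$ is $\lambda(\sS(A))/\lambda(A(F))$. This proves the first assertion. The second follows from the case $m=\ell$ and Theorem \ref{ga}.
\end{proof}

\section{Proof of the main theorem}

From now on $A$ is fixed and, unless stated otherwise, $\ell\neq p$. We begin by constructing splitting fields of torsors in which the whole $\ell$-part of the degree is taken up by ramification at prescribed primes.

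\begin{lemma}\label{key}
There exist a power $e$ of $\ell$, a Galois extension $F^\sharp/F$ and a finite set $\Sigma$ of primes of $F$, containing $S$, the bad primes of $A$ and the primes above $\ell$, with the following property.

Let $n>1$ be a power of $\ell$ and set $N=en^{2g}$. Let $F_1/F$ be an extension and let $\xi\in H^1(F_1,A_n)$. Let $V$ be a nonempty finite set of primes of $F_1$, not above $\Sigma$, which split completely in $F_1F^\sharp$ and at which $\xi$ is trivial. Then there exists an extension $L/F_1$ such that
\begin{enumerate}
\item[(i)] $\xi$ maps to zero in $H^1(L,A)$,
\item[(ii)] every prime of $L$ above $V$ has ramification index $N$ over $F_1$, and
\item[(iii)] $[L:F_1]/N$ is an integer prime to $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sH$ be a symmetric very ample line bundle on $A$, let $\delta=(\sH^g)$ be its degree and let $e$ be the $\ell$-part of $\delta$. Over $\fb$, choose sections $s_1,\dots,s_{g-1}$ of $\sH$ which cut out a smooth connected curve $Y$. Since $Y(\fb)\neq\emptyset$ and $\operatorname{Pic}^0(Y)$ is $\ell$-divisible, $\sH|_Y\simeq\mathscr M^{e}$ for some line bundle $\mathscr M$. Let $k$ be prime to $\ell$ and so large that $\mathscr M^k$ is very ample and every section of $\sH^k|_Y$ extends to $A$. Then $\sH^k$ has a section $s_g$ whose divisor on $Y$ is $eD$, with $D$ \'etale. Choose a section $s_0$ of $\sH$ with no zero on $D$. Let $F^\sharp$ be a Galois extension of $F$ over which these data are defined. Choose $\Sigma$ so that they spread out, with the same properties, over the ring of $\Sigma$-integers of $F^\sharp$.

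Let $u\in V$, let $\mathscr O$ be the ring of integers of $F_{1,u}$ and fix an $F$-embedding of $F^\sharp$ into $F_{1,u}$. We work on the abelian scheme $\mathscr A$ over $\mathscr O$ which extends $A$. Put $q=n^2$, $k_i=1$ for $i<g$ and $k_g=k$. Let $t_0$ be a uniformizer of $\mathscr O$ and set $t_i=s_i/s_0^{k_i}$ for $1\leq i\leq g$. Then
$$
\sigma_{i,u}=s_0^{qk_i}\,(t_i^{\,q}-t_{i-1})\qquad(1\leq i\leq g)
$$
is a global section of $\sH^{qk_i}$ on $\mathscr A$. Let $\mathscr Z$ be the common zero scheme of these sections. On the special fiber, the equations force $s_1,\dots,s_g$ to vanish in turn. So the closed points of $\mathscr Z$ are those of $D$, and $\mathscr Z$ is finite over $\mathscr O$.

Let $y$ be one of these points. The local ring of $\mathscr A$ at $y$ has regular parameters $t_0,\dots,t_{g-1},\tau$, where $\tau$ restricts to an equation of $D$ in $Y$. Modulo $(t_1,\dots,t_{g-1})$, the element $t_g$ is a unit times $\tau^e$. Since $q\geq2$, the elements $t_i^q-t_{i-1}$ together with $\tau$ are again regular parameters. Hence the local ring of $\mathscr Z$ at $y$ is a discrete valuation ring with uniformizer $\tau$. In this ring $t_i=t_g^{q^{g-i}}$, so that $(t_1,\dots,t_{g-1})\subset(t_g^2)$. It follows that $t_g$ has valuation $e$ and $t_0$ has valuation $eq^g=N$. Thus the generic fiber $Z_u$ of $\mathscr Z$ is the spectrum of a product of fields, each with ramification index $N$ over $F_{1,u}$. These fields are tamely ramified, so $Z_u$ is \'etale. Its degree is the intersection number $kq^g\delta$.

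Now let $\nu\colon X\to A_{F_1}$ be the twist of the covering $[n]\colon A\to A$ by $\xi$. The torsor $X$ represents the image of $\xi$ in $H^1(F_1,A)$. For $u\in V$ we have $(X,\nu)\simeq(A,[n])$ over $F_{1,u}$, and $[n]^*\sH\simeq\sH^q$ by symmetry. We may therefore regard $\sigma_{i,u}$ as an element of $H^0(X,\nu^*\sH^{k_i})\otimes F_{1,u}$.

Choose $\sigma_i\in H^0(X,\nu^*\sH^{k_i})$ close to $\sigma_{i,u}$ for all $u\in V$, and let $Z\subset X$ be the zero scheme of $\sigma_1,\dots,\sigma_g$. The universal zero scheme is finite and \'etale over a Zariski neighborhood of $(\sigma_{i,u})_i$, by properness and the Jacobian criterion. By Krasner's lemma, the isomorphism class of its fiber is $u$-adically locally constant there. So $Z\otimes F_{1,u}\simeq Z_u$ for all $u\in V$, if the approximation is good enough. The residue field $L$ of any point of $Z$ then satisfies (i) and (ii), and its degree is divisible by $N$. Since $\deg Z/N=k\delta/e$ is prime to $\ell$, one of these fields satisfies (iii).
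\end{proof}

\begin{proposition}\label{main}
Let $m>1$ be a power of $\ell$. There exists an extension $F_0/F$ with the following property. For every $x\in\sT(A_{F_0})$ there is an extension $L/F_0$ such that
$$
bx\in\fa x+m\sT(A_{F_0}),
$$
where $b$ is the exponent of $\Delta_{A,L,S}(\ell)$.
\end{proposition}

\begin{proof}
Take $e$, $F^\sharp$ and $\Sigma$ from Lemma \ref{key}, and then $c$ from Lemma \ref{const}. Set
$$
n=c^3m,\qquad N=en^{2g},\qquad K=F^\sharp(A_N).
$$
Let $S'$ be the finite set of primes $v\notin S$ with $M_v\neq0$.

\smallskip
{\it Step 1: the field $F_0$.} For $v\in S'$, choose an extension $E'_v/E_v$ of ramification index $N$. By weak approximation and Krasner's lemma, there is a monic separable polynomial over $F$ which has an irreducible factor defining $E'_v$ over $F_v$ for each $v\in S'$, and which is Eisenstein at some further prime unramified in $K$. It defines an extension $F_0/F$, linearly disjoint from $K$, which has a prime $v_0$ with completion $E'_v$ above each $v\in S'$.

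\smallskip
{\it Step 2: a suitable lift of $x$.} Let $x\in\sT(A_{F_0})$ and lift it to $\tilde x\in\sS(A_{F_0})$. Let $u_0$ be a prime of $F_0$, not above $\Sigma$, which splits completely in $KF_0$. Apply Lemma \ref{point} over $F_0$ to the variety $A$ and the extension $KF_0$. As open sets take all the cosets of $NA(F_{0,w})$ in $A(F_{0,w})$, for $w=u_0$ and for $w=v_0$ with $v\in S'$. We obtain an extension $F_1/F_0$ of degree prime to $\ell$, linearly disjoint from $KF_0$, and a point $P\in A(F_1)$. Note that
\begin{equation}\label{gal}
\Gal(KF_1/F_1)=\Gal(K/F).
\end{equation}
The element $z=\tilde x+P\in\sS(A_{F_1})$ lifts $x$. For each of the above $w$, the images of $z$ under the $F_0$-embeddings $F_1\to F_{0,w}$ exhaust $A(F_{0,w})/N$. This has two consequences.
\begin{enumerate}
\item[(A)] For $v\in S'$, the elements $\vartheta_{v_1}(z)$ exhaust $M_v/N$ as $v_1$ runs over the primes of $F_1$ of local degree one above $v_0$. Here we use \eqref{comp}.
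\item[(B)] The homomorphism $z_n\colon G_{KF_1}\to A_n$ is surjective.
\end{enumerate}
To see (B), note that the Kummer map identifies $A(F_{0,u_0})/n$ with the group of unramified homomorphisms $G_{F_{0,u_0}}\to A_n$. By linear disjointness, each embedding $F_1\to F_{0,u_0}$ extends to $KF_1$ so as to agree with a fixed embedding of $KF_0$. So every element of $A_n$ is the value of $z_n$ on a Frobenius element at some prime of $KF_1$ above $u_0$.

\smallskip
{\it Step 3: the field $L$.} Let $K'$ be the fixed field of the kernel of the map in (B). It is Galois over $F_1$. An element of $\Sel_N(A_{F_1})$ restricts to a homomorphism $G_{K'}\to A_N$, and there are finitely many such elements. By Chebotarev's theorem there is therefore a nonempty finite set $V$ of primes of $F_1$, not above $\Sigma$ and completely split in $K'$, such that
\begin{enumerate}
\item[(C)] every element of $\Sel_N(A_{F_1})$ which is trivial at the primes of $V$ vanishes on $G_{K'}$.
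\end{enumerate}
The class $z_n$ vanishes over $K'$, so it is trivial at the primes of $V$. Let $L/F_1$ be given by Lemma \ref{key} with $\xi=z_n$, and put $d=[L:F_1]$. Then $N/d\in\bz_\ell^*$.

The image of $x$ in $\Sha^1(A_L)_n$ is zero, so $x=ny$ with $y\in\sT(A_L)$. Since $\sT(A_{F_1})$ is free, the corestriction of $y$ to $F_1$ is $(d/n)x$. By Theorem \ref{ga} and the definition of $b$, the element $b(N/d)y$ lifts to $\sS^\circ(A_L)$. Let $z'\in\sS(A_{F_1})$ be the corestriction of such a lift. The localization of a corestriction is the sum of the local traces. Hence Lemma \ref{local}(a) and (c) give the last two of the following properties:
\begin{equation}\label{zp}
z'\text{ lifts }b(N/n)x,\qquad z'\in\sS^\circ(A_{F_1}),\qquad z'_N\text{ is trivial at }V.
\end{equation}

\smallskip
{\it Step 4: the endomorphism.} By (C), $z'_N$ vanishes on $G_{K'}$. By (B), there is then a unique homomorphism $\phi\colon A_n\to A_n\subset A_N$ such that $z'_N=\phi\circ z_n$ on $G_{KF_1}$. The restrictions of $z'_N$ and $z_n$ to $G_{KF_1}$ are $G_{F_1}$-equivariant. Hence so is $\phi$, and \eqref{gal} shows that $\phi\in\End_{G_F}(A_n)$. By Lemma \ref{const}(ii), $c\phi=c\alpha$ on $A_n$ for some $\alpha\in\End(A)$.

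We have $(N/n)z_N=z_n$ on $G_{KF_1}$. So the class $c\,(z'-(N/n)\alpha z)_N$ vanishes over $KF_1$. By \eqref{gal} and Lemma \ref{const}(i), it is killed by $c$. Now \eqref{modn} gives
\begin{equation}\label{rel}
c^2\big(z'-(N/n)\alpha z\big)\in N\sS(A_{F_1}).
\end{equation}

We use this relation twice. First apply $\vartheta_{v_1}$ for the primes $v_1$ in (A). Since $\vartheta_{v_1}(z')=0$, we get $c^2(N/n)\alpha M_v\subset NM_v$, that is, $\alpha M_v\subset cmM_v$, for every $v\in S'$. By Lemma \ref{const}(iii),
$$
\alpha\in\fa+m\End(A).
$$
Next project \eqref{rel} to the free module $\sT(A_{F_1})$. By \eqref{zp} we get $c^2(N/n)(b-\alpha)x\in N\sT(A_{F_1})$, whence $(b-\alpha)x\in m\sT(A_{F_1})$. Since $[F_1:F_0]$ is prime to $\ell$, corestriction gives
$$
(b-\alpha)x\in m\sT(A_{F_0}).
$$
The last two displayed formulas prove the proposition.
\end{proof}

\begin{theorem}\label{thm}
Let $\ell\neq p$ be a prime and consider the following assertions.
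\begin{enumerate}
\item[(a)] For every extension $L/F$, the $\ell$-primary part of \eqref{pair} for $A_L$ is perfect.
\item[(b)] For every extension $L/F$, $A_L$ satisfies $(\mathrm H_\ell)$.
\end{enumerate}
Then {\rm(a)} implies {\rm(b)}. If $A$ is semistable outside $S$, or if $\ell>2g+1$, then {\rm(a)} and {\rm(b)} are equivalent.
\end{theorem}

\begin{proof}
Under either additional hypothesis, (b) implies (a) by Proposition \ref{suff}.

Assume (a). It is inherited by extensions of $F$, so it suffices to prove $(\mathrm H_\ell)$ for $A$ itself. Apply Proposition \ref{main} with $m=\ell$. Here $b=1$ for every $L$. Hence each element of the finite group $\sT(A_{F_0})/\ell$ is killed by some element of the multiplicatively closed set $1+\fa$.

Choose $\beta\in1+\fa$ whose kernel on this group is as large as possible. If $\beta x\neq0$ for some $x$, choose $\beta'\in1+\fa$ which kills $\beta x$. Then $\beta'\beta$ has a larger kernel, a contradiction. So $\beta\sT(A_{F_0})\subset\ell\sT(A_{F_0})$. The powers of $\beta$ therefore tend to zero on $\sT(A_{F_0})$, and so also on its $\beta$-stable submodule $\sT(A)$. It follows that $\alpha=1-\beta\in\fa$ acts bijectively on $\sT(A)$.
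\end{proof}

\begin{corollary}
Assume that no nonzero abelian subvariety of $A$ has potentially good reduction outside $S$. Then \eqref{pair} is perfect over every extension $L/F$ if, and only if, $\Sha^1(A_L)(\ell)$ is finite for every such $L$ and every prime $\ell$. If $p>0$, this is equivalent to the Birch and Swinnerton-Dyer conjecture for all the $A_L$. If $\Sha^1(A)(\ell)$ is infinite for some $\ell\neq p$, then the groups $\Delta_{A,L,S}(\ell)$ have unbounded exponent.
\end{corollary}

\begin{proof}
Finiteness implies perfectness by Theorem \ref{ga}. For the converse, note that the assumption passes to every $A_L$, because the sum of the Galois conjugates of an abelian subvariety is defined over $F$. So $(\mathrm H_\ell)$ can hold for $A_L$ only with $\alpha=0$. Theorem \ref{thm} then shows that $\Sha^1(A_L)(\ell)$ is finite for every $\ell\neq p$, which settles the case $p=0$. If $p>0$, the main theorem of Kato and Trihan \cite{KT} states that the finiteness of one primary component of $\Sha^1(A_L)$ implies the Birch and Swinnerton-Dyer conjecture for $A_L$, including the finiteness of the whole group. This gives the case $\ell=p$ and the second assertion.

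For the last assertion, apply Proposition \ref{main} with any $m$. We have $\fa=0$ and $\sT(A_{F_0})\neq0$. Choosing $x\notin\ell\sT(A_{F_0})$, we obtain a field $L$ for which $m$ divides $b$.
\end{proof}

\begin{remarks}
(a) The duality also detects the Tate-Shafarevich group of a factor with good reduction, provided that the factor is suitably glued to the rest. Let $A_1$ have good reduction outside $S$ and let $A_2$ satisfy the assumption of the corollary. The product $A_1\times A_2$ satisfies $(\mathrm H_\ell)$ as soon as $\Sha^1(A_2)(\ell)$ is finite. Suppose instead that $A$ is the quotient of $A_1\times A_2$ by the graph of an embedding $(A_1)_\ell\to A_2$. Let $i\colon A_1\to A$ and $j\colon A\to A/A_2\simeq A_1$ be the natural maps, so that $ji=\ell$. Every $\alpha\in\fa$ kills $A_2$ and has image in $A_1$. Thus $\alpha=i\beta j$ with $\beta\in\End(A_1)$, and $\alpha^2\in\ell\End(A)$. For this $A$, condition $(\mathrm H_\ell)$ is therefore equivalent to the finiteness of both $\Sha^1(A_1)(\ell)$ and $\Sha^1(A_2)(\ell)$.

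(b) Every abelian variety becomes semistable over some extension. So for arbitrary $A$ and $\ell\neq p$, the $\ell$-primary duality holds over all sufficiently large extensions of $F$ if, and only if, $(\mathrm H_\ell)$ does.

(c) For a fixed $A$, two cases of Theorem \ref{thm} are not settled here: the implication from (b) to (a) when $A$ is not semistable and $\ell\leq2g+1$, and the implication from (a) to (b) when $\ell=p$. Neither affects Theorem 4.3 or Corollary 5.4.
\end{remarks}

\end{document}
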